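\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{\textbf{A short proof of the rigidity of the foliated Ising states on
the Lobachevsky plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gandolfo, Ruiz and Shlosman on the
rigidity of the \textit{millefeuille} states of the Ising model on the
Lobachevsky plane. It rests on one Peierls estimate, in which only an initial
part of a cluster of wrong spins is flipped. No result about a single interface
is needed.
\end{abstract}

\section{Introduction}

Let $\mathcal{L}_{p,q}$, $1/p+1/q<1/2$, be the tessellation of the Lobachevsky
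plane $\mathcal{L}$ by regular $p$-gons, $q$ of which meet at each vertex. On
this graph, as on a Cayley tree, the boundary of a finite set is comparable to
its volume. As a result, low temperature Ising interfaces are much stiffer than
on $\mathbb{Z}^{2}$. Series and Sinai \cite{SS} showed that an interface can be
held along any geodesic of $\mathcal{L}$. Gandolfo, Ruiz and Shlosman found
states with a positive density of interfaces, first on trees \cite{GRS12} and
then on $\mathcal{L}_{p,q}$ \cite{GRS}, where they named them foliated states,
or millefeuilles.

The boundary condition of a millefeuille changes sign across each of infinitely
many geodesics, whose spacing is of order $\ln\alpha^{-1}$ in the $(+)$-regions
and $\ln\eta^{-1}$ in the $(-)$-regions. The main theorem of \cite{GRS}
(Theorem 4 of the arXiv version) concerns a point of a $(+)$-region midway
between two geodesics. It says that an interface comes within distance $r$ of
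this point with probability at most $C(r)\exp\{-C\beta\ln\alpha^{-1}\}$,
uniformly in the volume, and that near this point the state is close to the
$(+)$-phase. The argument there has four stages: a comparison of lengths under
surgeries of geodesics, the single interface estimate of \cite{SS}, its
extension to finitely many interfaces, and an induction on the number of
geodesics involved in a fluctuation.

A more direct method is to flip a whole cluster of spins which disagree with
the boundary condition. It was used on trees in \cite{GRS12} and \cite{CKL}, and
on non-amenable graphs by D'Achille, Coquille and Le Ny \cite{DCL}, whose work is
the closest to ours. It also gives extremality, which we do not address. However,
it requires that every site have fewer than $h/2$ broken bonds, where $h$ is the
isoperimetric constant. Vereecke \cite{V} showed that uncountably many geodesics
meet this condition when $p\geq5$ and $q$ is large. For $q\leq4$ one has $h<2$
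\cite{HJL}, and only constant configurations meet it. The obstacle is that a
cluster running along a geodesic may merely displace the interface, at no cost
in energy.

The purpose of this paper is to prove the theorem of \cite{GRS}, for all $p$ and
$q$, by flipping only a part of the cluster. We explore the cluster layer by
layer, starting away from the geodesics, and stop as soon as the next layer is
small compared with the part already explored. Up to that moment the explored
part has grown exponentially, while a geodesic grows linearly. So only a small
fraction of it lies on the geodesics, and flipping it lowers the energy in
proportion to its volume. The stopping rule is the ball growing device from the
theory of graph algorithms \cite{A,LR}. For the comparison with the $(+)$-phase
we use the disagreement paths of van den Berg \cite{vdB}. Everything that we need
is proved below.

In Section 2 we recall the families of geodesics from \cite{GRS} and collect the
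elementary geometry. In Section 3 we prove the Peierls estimate and deduce the
theorem.

\section{Geodesics and separated families}

We take $\mathcal{L}$ to have curvature $-1$, and write $\dist$ for its metric. A
family $\Gamma$ of complete geodesics is \textbf{$L$-separated} if any two of
them are at distance at least $L>0$. Such a family cuts $\mathcal{L}$ into convex
\textit{regions}. We give the regions signs, opposite on the two sides of each
geodesic. Let $\omega=\sigma_{\Gamma}^{\pm}$ be the configuration on
$\mathcal{L}_{p,q}$ in which each site has the sign of its region. A site lying on
a geodesic may be given either sign.

The families of \cite{GRS} are defined through cross-ratios. Two disjoint
geodesics at distance $t$, with ends $a,b$ and $c,d$ in this cyclic order, have
the cross-ratio
\[
\frac{(b-a)(d-c)}{(c-b)(d-a)}=\frac{1}{\sinh^{2}(t/2)},
\]
as one sees by moving the ends to $-1,1,e^{t},-e^{t}$ in the half-plane model. So
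the cross-ratio $\alpha$ corresponds to the distance
\[
L(\alpha)=2\sinh^{-1}\left(\alpha^{-1/2}\right)\geq\ln\alpha^{-1}.
\]

\textbf{Construction} (Construction 2 of \cite{GRS}). Put $L_{+}=L(\alpha)$ and
$L_{-}=L(\eta)$. Start with one geodesic $\gamma_{1}$. At each step, select an arc
of the absolute between two consecutive ends of the geodesics already drawn. It
borders a region of some sign $s$. Draw a new geodesic with both ends inside this
arc, at distance $L_{s}$ from the one or two geodesics which bound the arc. The
half-plane that it cuts off gets the sign $-s$. The resulting infinite family is
$\Gamma_{\infty}(\alpha,\eta)$. In \cite{GRS} the arcs are selected in a specific
order, and a symmetry condition fixes the new geodesic when the arc is bounded by
a single one. These choices will not matter.

As in \cite{GRS}, we suppose that the second geodesic $\gamma_{2}$ is drawn in
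the $(+)$-region. We let $Z_{0}$ be the midpoint of the shortest segment from
$\gamma_{1}$ to $\gamma_{2}$.

\begin{lemma}
\label{family} The family $\Gamma_{\infty}(\alpha,\eta)$ is
$\min\{L_{+},L_{-}\}$-separated, and its distance from $Z_{0}$ is $L_{+}/2$.
\end{lemma}

\begin{proof}
We check that at every step any two sides of a region of sign $s$ are at distance
at least $L_{s}$, with equality for consecutive sides. This is clear when the new
geodesic $\gamma$ is drawn in a half-plane. Otherwise $\gamma$ is inserted between
consecutive sides $\gamma^{\prime},\gamma^{\prime\prime}$, and these three are at
mutual distance $L_{s}$. Let $\chi$ be another side of the region. The cyclic
order is $\gamma^{\prime},\gamma,\gamma^{\prime\prime},\chi$, so by convexity the
shortest segment from $\gamma$ to $\chi$ crosses the one from $\gamma^{\prime}$ to
$\gamma^{\prime\prime}$. The triangle inequality at the crossing point gives
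\[
\dist(\gamma,\chi)+L_{s}\geq\dist(\gamma,\gamma^{\prime})
+\dist(\gamma^{\prime\prime},\chi)\geq2L_{s},
\]
which completes the induction. A segment joining two geodesics of the family
crosses some region from one side to another, so the first claim follows. Finally,
$Z_{0}$ stays in a $(+)$-region with $\gamma_{1}$ as a side, and
$\dist(Z_{0},\gamma_{1})=L_{+}/2$. Every other side is at least $L_{+}$ away from
$\gamma_{1}$, and hence at least $L_{+}/2$ away from $Z_{0}$.
\end{proof}

\medskip

We need two facts about the lattice. For a set $S$ of sites, let $\partial S$ be
the set of bonds with exactly one end in $S$. Let $B_{R}(u)$ be the ball of radius
$R$ around $u$ in the graph distance. Let $\ell$ be the diameter of a face, and let
$N$ be the largest number of sites in a disc of radius $2\ell$. For a configuration
$\omega$ put
\[
D=D(\omega)=\{u:\omega(u)\neq\omega(v)\text{ for some neighbor }v\text{ of }u\}.
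\]
When $\omega=\sigma_{\Gamma}^{\pm}$, a bond with unequal spins meets $\Gamma$, so
every site of $D$ is within distance $\ell$ of $\Gamma$.

\begin{lemma}
\label{lattice} \textbf{1.} There is $h=h(p,q)>0$ such that
$|\partial S|\geq h|S|$ for every finite set $S$ of sites.

\textbf{2.} Let $R\geq1$ be an integer, let $\Gamma$ be $L$-separated with
$L>2(R+1)\ell$, and let $\omega=\sigma_{\Gamma}^{\pm}$. Then
$|D\cap B_{R}(u)|\leq N(R+1)$ for every site $u$.
\end{lemma}

\begin{proof}
1. Let the tiles of the dual tessellation have area $a$ and side $b$. The union of
the tiles centered in $S$ has area $a|S|$ and perimeter $b|\partial S|$. In the
half-plane model the area form is $d(dx/y)$, and $|dx/y|$ is at most the length
element. By the Stokes formula the area is at most the perimeter, so $h=a/b$ will
do.

2. Each site of $D\cap B_{R}(u)$ is within $\ell$ of a point of $\Gamma$ which lies
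in the disc of radius $(R+1)\ell$ around $u$. This disc meets at most one geodesic,
in a segment of length at most $2(R+1)\ell$. Cut the segment into $R+1$ equal
pieces. Each of our sites is within $2\ell$ of the midpoint of one of them.
\end{proof}

\section{Foliated states}

\subsection{The Peierls estimate}

The Ising Hamiltonian is $H(\sigma)=-\sum_{u\sim v}\sigma(u)\sigma(v)$. For a finite
set $V$ of sites, $\mathbb{P}_{V,\beta,\omega}$ denotes the Gibbs distribution at
inverse temperature $\beta$ on the configurations which equal $\omega$ outside $V$.

The next lemma is the heart of the proof. It holds on any graph with degrees at
most $q$ in which $|\partial S|\geq h|S|$ for all finite $S$, and $\omega$ need not
be a ground state. Put
\[
\delta=\frac{h}{8q},\qquad\varepsilon=2^{q+1}e^{-\beta h}.
\]

\begin{lemma}
\label{peierls} Suppose that for some integer $R\geq1$ the set $D=D(\omega)$
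satisfies
\begin{equation}
|D\cap B_{R}(u)|\leq\delta(1+\delta)^{R}\quad\text{for every site }u.
\label{sparse}
\end{equation}
Let $X$ be a finite set of sites, all at graph distance at least $R$ from $D$. Then
for every finite $V$
\[
\mathbb{P}_{V,\beta,\omega}\left\{\sigma(x)\neq\omega(x)\text{ for all }x\in X
\right\}\leq\varepsilon^{|X|}.
\]
\end{lemma}

\begin{proof}
We may assume that $X\neq\varnothing$ and $\varepsilon<1$. Let $\sigma$ belong to the
event, so that the set $A=\{u:\sigma(u)\neq\omega(u)\}\subset V$ contains $X$. Let
$S_{j}$ be the set of sites which can be reached from $X$ by a path in $A$ of at most
$j$ steps. Since $A$ is finite, there is a first $t\geq0$ with
$|S_{t+1}|\leq(1+\delta)|S_{t}|$. We claim that $S=S_{t}$ satisfies
\begin{equation}
|S_{t+1}\setminus S|\leq\delta|S|,\qquad|S\cap D|\leq\delta|S|.
\label{small}
\end{equation}
The first inequality is the stopping rule. If $t<R$, then $S\cap D$ is empty. If
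$t\geq R$, then $|S_{t-R}|\leq(1+\delta)^{-R}|S|$, because we did not stop earlier. The
balls $B_{R}(u)$, $u\in S_{t-R}$, cover $S$, so (\ref{sparse}) gives the second
inequality.

Consider a bond from $u\in S$ to $v\notin S$. If $u\notin D$ and $v\notin S_{t+1}$, then
$v\notin A$, and so $\sigma(v)=\omega(v)=\omega(u)=-\sigma(u)$. By (\ref{small}), at most
$2q\delta|S|=h|S|/4$ bonds of $\partial S$ therefore join equal spins. Hence the
configuration $\sigma^{S}$, obtained by flipping the spins in $S$, satisfies
\begin{equation}
H(\sigma)-H(\sigma^{S})\geq2\left(|\partial S|-2\cdot\frac{h|S|}{4}\right)\geq h|S|.
\label{gain}
\end{equation}
For a fixed $S\subset V$ the map $\sigma\mapsto\sigma^{S}$ is a bijection, so the event
(\ref{gain}) has probability at most $e^{-\beta h|S|}$.

It remains to count the possible sets $S$ of a given size $m$. Start with a list of the
sites of $X$ and go through it. For each site, record which of its neighbors belong to
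$S$, and append those not yet listed, in a fixed order. Every site of $S$ is eventually
listed, so the $m$ records determine $S$. Thus there are at most $2^{qm}$ such sets, and
our probability is at most
\[
\sum_{m\geq|X|}2^{qm}e^{-\beta hm}=\sum_{m\geq|X|}\left(\frac{\varepsilon}{2}\right)^{m}
\leq2\left(\frac{\varepsilon}{2}\right)^{|X|}\leq\varepsilon^{|X|}.
\]
\end{proof}

\medskip

Condition (\ref{sparse}) involves only one radius $R$. This is why it allows the
geodesics to have positive density.

\subsection{Rigidity of the interfaces}

The \textit{contours} of a configuration $\sigma$ are the connected components of the set
of dual bonds which separate unequal spins. Let $\Sigma(\sigma)$ be the union of the
infinite contours, that is, of the interfaces. (Splitting the contours at their
self-intersections, by any rule, would not affect the proof.) Following \cite{GRS}, put
\[
\Lambda(\sigma)=\Sigma(\sigma)\bigtriangleup\Sigma(\sigma_{\Gamma}^{\pm}),
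\]
and let $U_{r}(Z)$ be the set of sites within distance $r$ of a point $Z\in\mathcal{L}$.
We write $\Lambda(\sigma)\cap U_{r}(Z)\neq\varnothing$ if $\Lambda(\sigma)$ crosses a bond
with an end in $U_{r}(Z)$. The $(+)$-phase $\mathbb{P}_{\beta,+}$ is the limit of
$\mathbb{P}_{V,\beta,+}$ as $V\uparrow\mathcal{L}_{p,q}$. A \textit{foliated state} is any
weak limit point of $\mathbb{P}_{V,\beta,\sigma_{\Gamma}^{\pm}}$.

\begin{theorem}
\label{main} There are positive constants $L_{0},\beta_{0},c$, depending only on $p$ and
$q$, with the following property. Let $\Gamma$ be a nonempty $L_{0}$-separated family, and
let $\beta\geq\beta_{0}$. Let $Z$ be a point of a $(+)$-region with
$\rho=\dist(Z,\Gamma)\geq L_{0}/2$, and let $r\leq\rho/2$.

\textbf{1.} For every finite $V$,
\[
\mathbb{P}_{V,\beta,\sigma_{\Gamma}^{\pm}}\left\{\Lambda(\sigma)\cap U_{r}(Z)\neq
\varnothing\right\}\leq|U_{r}(Z)|\,e^{-c\beta\rho}.
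\]

\textbf{2.} For every finite $V\supset U_{\rho}(Z)$ and every event $E$ determined by the
spins in $U_{r}(Z)$,
\[
\left|\mathbb{P}_{V,\beta,\sigma_{\Gamma}^{\pm}}(E)-\mathbb{P}_{\beta,+}(E)\right|
\leq|U_{r}(Z)|\,e^{-c\beta\rho}.
\]
The same bound therefore holds for every foliated state.

In particular, let $\Gamma=\Gamma_{\infty}(\alpha,\eta)$ with $\alpha,\eta\leq e^{-L_{0}}$,
let $Z=Z_{0}$, and let $r\leq\frac{1}{4}\ln\alpha^{-1}$. Then both left-hand sides are at
most
\[
C(r)\exp\left\{-C\beta\ln\alpha^{-1}\right\},\qquad\text{where }C=c/2,\quad
C(r)=\max_{Y\in\mathcal{L}}|U_{r}(Y)|.
\]
\end{theorem}

The last assertion is the theorem of \cite{GRS}, where $r$ is taken much smaller than
$\ln\alpha^{-1}$. As in the explicit estimate given there, the exponent contains a
constant $C$.

\medskip

\begin{proof}
Fix an integer $R\geq1$ with $N(R+1)\leq\delta(1+\delta)^{R}$, and put
\[
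L_{0}=8(R+1)\ell,\qquad\beta_{0}=\frac{2}{h}\ln\left(2^{q+2}pq\right),\qquad
c=\frac{h}{16\ell}.
\]
By Lemma \ref{lattice}, the configuration $\omega=\sigma_{\Gamma}^{\pm}$ satisfies
(\ref{sparse}). Write $U=U_{r}(Z)$ and $W=U_{3\rho/4}(Z)$. The sites of $W$ have
$\omega=+1$. They are at distance at least $\rho/4\geq(R+1)\ell$ from $\Gamma$, and so at
graph distance at least $R$ from $D$. Lemma \ref{peierls} gives
\begin{equation}
\mathbb{P}_{V,\beta,\omega}\{\sigma\equiv-1\text{ on }X\}\leq\varepsilon^{|X|}
\quad\text{for all }X\subset W. \label{minus}
\end{equation}
The same is true for the $(+)$ boundary condition, for which $D$ is empty.

A \textit{chain} is a sequence of distinct sites in which consecutive ones lie on a common
face. Let $n=\lfloor\rho/(4\ell)\rfloor$, so that $n\geq\rho/(8\ell)$. Let $\mathcal{C}$ be
the set of chains of $n$ sites which start in $U$ or at a neighbor of $U$. These chains lie
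in $W$, since $r+n\ell\leq3\rho/4$, and there are at most $|U|(pq)^{n}$ of them. Our choice
of $\beta_{0}$ gives $2pq\varepsilon\leq e^{-\beta h/2}$, so
\begin{equation}
|\mathcal{C}|\,(2\varepsilon)^{n}\leq|U|\,e^{-\beta hn/2}\leq|U|\,e^{-c\beta\rho}.
\label{count}
\end{equation}

1. The contours of $\omega$ cross no bond with an end in $U$. So if
$\Lambda(\sigma)\cap U\neq\varnothing$, such a bond is crossed by an infinite contour of
$\sigma$. Every bond crossed by this contour has an end with spin $-1$, and two adjacent dual
bonds cross sides of the same face. These ends thus form an infinite set, connected by
chains. Hence $\sigma\equiv-1$ on some chain from $\mathcal{C}$. By (\ref{minus}) this has
probability at most $|\mathcal{C}|\varepsilon^{n}$, and (\ref{count}) applies.

2. Let $\sigma$ and $\tau$ be independent, with laws $\mathbb{P}_{V,\beta,\omega}$ and
$\mathbb{P}_{V^{\prime},\beta,+}$, where $V^{\prime}\supset W$ is finite. Let $K$ be the union
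of the connected components of $\{u:\sigma(u)\neq\tau(u)\}$ which meet $U$. On the event
$\{K\subset W\}$, exchange the values of $\sigma$ and $\tau$ on $K$. This map is an involution
of that event. It preserves $H(\sigma)+H(\tau)$, because $\sigma=\tau$ at the outer ends of
the bonds of $\partial K$, and so it preserves the probability. It also exchanges the
restrictions of $\sigma$ and $\tau$ to $U$. Therefore
\[
\left|\mathbb{P}\{\sigma\in E\}-\mathbb{P}\{\tau\in E\}\right|\leq
\mathbb{P}\{K\not\subset W\}.
\]
If $K\not\subset W$, then $K$ contains a self-avoiding path from $U$ to the complement of $W$.
Its first $n$ sites form a chain from $\mathcal{C}$. On this chain $\sigma\equiv-1$ on some
subset $X$, and $\tau\equiv-1$ on the rest. By (\ref{minus}) and independence, each of the
$2^{n}$ choices of $X$ has probability at most $\varepsilon^{n}$. So
$\mathbb{P}\{K\not\subset W\}\leq|\mathcal{C}|(2\varepsilon)^{n}$. Apply (\ref{count}) and let
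$V^{\prime}\uparrow\mathcal{L}_{p,q}$.

The last assertion follows from Lemma \ref{family}: the family $\Gamma_{\infty}(\alpha,\eta)$
is $L_{0}$-separated, and $\rho=L(\alpha)/2\geq\frac{1}{2}\ln\alpha^{-1}\geq L_{0}/2$.
\end{proof}

\medskip

By the spin flip symmetry, the theorem holds in the $(-)$-regions too, with the $(-)$-phase
in place of the $(+)$-phase. Moreover, Lemma \ref{peierls} with $X=\{x\}$ shows that in every
foliated state
\[
\sigma_{\Gamma}^{\pm}(x)\left\langle\sigma(x)\right\rangle\geq1-2\varepsilon
\quad\text{whenever }\dist(x,\Gamma)\geq(R+1)\ell.
\]
So the magnetization changes sign across every geodesic of $\Gamma$, within a strip whose
width depends only on $p$ and $q$.

\end{document}
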